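\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\lb}{\bar{\ell}}
\DeclareMathOperator{\tr}{tr}

\title{Discrete projective minimal surfaces. A variational principle and a two-sided approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete projective minimal surfaces of McCarthy, Schief and Szereszewski were defined without reference to an area. We introduce a discrete projective area, built from the cross-ratios of the four edges at each vertex, and prove that these surfaces are exactly the nets which are critical under variations through touching quadrics. Equivalently, their Gauss maps are critical for a discrete energy. When filled smoothly with patches of their Lie quadrics, they are exact weak solutions of the classical Euler-Lagrange equation. Among such piecewise quadric surfaces, they are precisely the local limits of smooth projective minimal surfaces. Conversely, every non-ruled projective minimal surface is, on any compact asymptotic rectangle, a limit of discrete projective minimal surfaces of the same type, with an error of second order.
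\end{abstract}

\section{Introduction}

A surface in real projective space $\PP^3$ is called projective minimal if it is critical for the projective area $\iint pq\,dxdy$. The Euler-Lagrange equation goes back to Thomsen \cite{Th}. It is integrable \cite{FS} and says that the congruence of Lie quadrics is a harmonic map \cite{BH}. A discrete theory has been built on discrete asymptotic nets and the quadrics which Huhnen-Venedey and R\"orig \cite{HR} attach to their quadrilaterals. McCarthy and Schief \cite{MS} singled out discrete projective minimal surfaces by means of envelopes of these quadrics. Schief and Szereszewski \cite{SS} recovered the same class from a scaling symmetry of the discrete Gauss-Mainardi-Codazzi equations.

Both definitions proceed by analogy, and they leave two basic questions. Are these nets critical for an area? Are they related to the classical surfaces by an actual limit process? A formal continuum limit of the discrete Demoulin system is taken in \cite{SS} but, to our knowledge, both questions have remained open. We answer them here for the whole class.

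We first represent the lattice of Lie quadrics by a map $G$ into symmetric matrices of determinant one. Discrete projective minimality then becomes the single equation
\begin{equation}\label{mean}
 G^{-1}+G_{12}^{-1}=4\,(G_1+G_2)^{-1},
\end{equation}
where subscripts denote shifts. The discrete area is $\cA=-\sum\log|\chi|$, where $\chi$ is a cross-ratio of the four edges at a vertex. A general variation of a smooth surface does not respect its asymptotic parametrisation, and we likewise allow the net to leave the class of asymptotic nets by varying it as a chequerboard pattern of touching quadrics. Theorem~\ref{var} states that $\cA$ is critical if and only if the net is discrete projective minimal, and that this is also equivalent to $G$ being critical for an explicit energy.

We then show that the discretisation is exact. The classical area density and Euler-Lagrange expression extend continuously to piecewise quadric $C^1$ surfaces. There they become sums of point masses, and the masses are the discrete area and the defect in \eqref{mean} (Theorem~\ref{weak}). Finally, we prove that each of the two theories is a limit of the other. A piecewise quadric net is discrete projective minimal if and only if it is locally a limit of smooth projective minimal surfaces (Theorem~\ref{smoothing}). Thus the definition of \cite{MS,SS} is forced by the classical theory. In the opposite direction, every non-ruled projective minimal surface is approximated to second order, on an entire asymptotic rectangle, by discrete ones of the same type (Theorem~\ref{approx}).

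Several of the ideas have precedents in other geometries. Discrete affine minimal surfaces are critical for a discrete affine area and may be filled with bilinear patches \cite{CAL}. Segmented strings in anti-de Sitter space are exact solutions of the smooth string equation, and their area is expressed by cross-ratios \cite{Ve}. Equation \eqref{mean} resembles their evolution law, and its Lax pair is of the kind familiar from discrete chiral models. Lagrangians on the diagonals of a quad-graph are standard for scalar quad-equations \cite{BS,BG}. In Section~6 we adapt the nonlinear d'Alembert formula of Krichever \cite{Kr}, which Kobayashi \cite{Ko2} has applied to discrete pseudospherical surfaces. For those surfaces, convergence is proved in \cite{BMS} by a different method.

\section{The Gauss map in projective differential geometry}

The material of this section is classical \cite{Th,BH,Ko1}. We put it in the form needed later. Let $\cQ$ be the set of real symmetric $4\times4$ matrices of signature $(2,2)$ and determinant $1$, and write $G(u,v)=u^TGv$. A non-degenerate ruled quadric corresponds to a pair $\pm G\in\cQ$. Its \emph{generators} are the two-dimensional subspaces on which $G$ vanishes. They form two families, each preserved by $SO(G)$. If a $G$-symmetric operator $P$ annihilates a generator $\ell$, then its image lies in $\ell^\perp=\ell$, so that $P^2=0$.

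By a \emph{smooth surface} we mean a hyperbolic immersion of a rectangle into $\PP^3$, parametrised by asymptotic coordinates. Its Wilczynski lift $r$ obeys $\det(r,r_x,r_y,r_{xy})=\pm1$ and
\[
 r_{xx}=pr_y+\tfrac12(V-p_y)r,\qquad r_{yy}=qr_x+\tfrac12(W-q_x)r,
\]
where $V_y=2pq_x+qp_x$, $W_x=2qp_y+pq_y$ and
\[
 \cH:=p_{yyy}-2p_yW-pW_y=q_{xxx}-2q_xV-qV_x .
\]
The surface is \emph{projective minimal} if and only if $\cH=0$ (see \cite{FS,MS}). We allow $pq$ to vanish unless stated otherwise.

Put $n=r_{xy}-\frac12pq\,r$. The Lie quadric is given by the form $G\in\cQ$ whose only non-zero products in the frame $(r,r_x,r_y,n)$ are
\begin{equation}\label{gram}
 G(r,n)=1,\qquad G(r_x,r_y)=-1 .
\end{equation}
We call $G$, taken up to an overall sign, the \emph{Gauss map}. We set
\[
 \ell=\langle r,r_y\rangle,\quad \lb=\langle r,r_x\rangle,\quad G_x=2GP,\quad G_y=2G\Pb .
\]
Differentiating \eqref{gram} and using $2n_x=pq\,r_x+(V+p_y)r_y+(pW-p_{yy})r$, we find
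\begin{equation}\label{P}
 Pr=Pr_y=0,\quad Pr_x=-pr_y+\tfrac12p_yr,\quad Pn=-\tfrac12p_yr_y-\tfrac12(pW-p_{yy})r,
\end{equation}
and symmetrically for $\Pb$. Thus $P$ has rank two if and only if $p^2W-pp_{yy}+\frac12p_y^2\neq0$. A projective minimal surface with $pq\ne0$ is therefore \emph{generic}, of \emph{Godeaux-Rozet} type or of \emph{Demoulin} type according as both, one or neither of $P,\Pb$ have rank two.

\begin{theorem}\label{classical}
(i) The Gauss map satisfies $P\ell=\Pb\lb=0$ and
\[
 \tr(P\Pb)=pq,\qquad P_y+\Pb_x=\cH\,rr^TG .
\]
The surface is projective minimal if and only if the system
\begin{equation}\label{lax}
 \Psi_x=(1-\lambda)\Psi P,\qquad \Psi_y=(1-\lambda^{-1})\Psi\Pb
\end{equation}
is compatible for all $\lambda\ne0$.

(ii) Let $r$ be any immersion and $G$ a smooth map into $\cQ$. If $\ell,\lb$ are generators of $G$ and $G_x\ell=G_y\lb=0$, then $r$ is a smooth surface in the above sense with Gauss map $G$.
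\end{theorem}

\begin{proof}
(i) The trace is read off from \eqref{P}. The operator $\nabla=\partial_y+\Pb$ acts by
\begin{equation}\label{nabla}
 \nabla r=r_y,\quad \nabla r_y=\tfrac12Wr,\quad \nabla r_x=n+\tfrac12pq\,r,\quad \nabla n=\tfrac12pq\,r_y+\tfrac12Wr_x .
\end{equation}
From $G_{xy}=G_{yx}$ we get $P_y-\Pb_x=2[P,\Pb]$, so that $P_y+\Pb_x=2[\nabla,P]$. By \eqref{P} and \eqref{nabla}, this operator annihilates $r,r_x,r_y$ and sends $n$ to $\cH r$. The compatibility condition of \eqref{lax} reduces to $(\lambda-\lambda^{-1})(P_y+\Pb_x)=0$.

(ii) For any lift put $\sigma=G(r_x,r_y)$. It is non-zero, since $G$ cannot vanish on a three-dimensional subspace. Differentiation of $G|_\ell=0$ and $G|_{\lb}=0$ gives
\begin{equation}\label{second}
\begin{gathered}
 G(r,r_{xx})=G(r,r_{yy})=0,\qquad G(r,r_{xy})=-\sigma,\\
 G(r_x,r_{xy})=G(r_y,r_{xy})=0 .
\end{gathered}
\end{equation}
Hence the surface is hyperbolic and the coordinates are asymptotic. For the Wilczynski lift, $\det G=1$ means $\sigma^4=1$, and we choose the sign of $G$ so that $\sigma=-1$. The $x$-derivative of the last relation in \eqref{second} is $G(r_{xy},r_{xy})=-G(r_y,r_{xxy})=pq$. Thus $G(n,n)=0$, and $G$ is given by \eqref{gram}.
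\end{proof}

\section{The Gauss map of a discrete asymptotic net}

A \emph{discrete asymptotic net} is a map $\Z^2\to\PP^3$, with lift $r$, for which each vertex is coplanar with its four neighbours. The subscripts $1,2$ denote unit shifts. As in \cite{SS}, we assume that the quadrilaterals $\Box=[r,r_1,r_2,r_{12}]$ are non-planar and that no three consecutive vertices of a coordinate polygon are collinear. A \emph{lattice of Lie quadrics} assigns to each quadrilateral a non-degenerate quadric through its edges, in such a way that neighbouring quadrics have the same tangent planes along their common edge. Any such quadric on one quadrilateral propagates uniquely, edge by edge, to a lattice of Lie quadrics \cite{HR,MS}. From now on, a \emph{net} means a discrete asymptotic net together with such a lattice.

\subsection{An identity at the vertices}

Represent the quadrics by forms $G\in\cQ$ and put $\ell=\langle r_1,r_{12}\rangle$, $\lb=\langle r_2,r_{12}\rangle$. The tangency condition says that $G_1u$ is proportional to $Gu$ for all $u\in\ell$, so that $G_1u=cGu$ with a constant $c$. Since $\ell$ is a generator, $\det G_1=c^4\det G$, whence $c=\pm1$. The product of the four signs around a vertex $v$ is $1$, as is seen by following the vector $Gv$. We may therefore make all signs positive, and then
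\begin{equation}\label{jump}
 G_1=G(1+2P),\qquad G_2=G(1+2\Pb),\qquad P\ell=\Pb\lb=0 .
\end{equation}
This determines the \emph{Gauss map} $G$ of the net up to an overall sign. The operators $P,\Pb$ are $G$-symmetric and have square zero. In particular,
\begin{equation}\label{iso}
 G_1^{-1}G=1-2P,\qquad G_1=(1+P)^TG(1+P).
\end{equation}

The forms $G,G_1,G_2,G_{12}$ surround the vertex $v=r_{12}$. They all send $v$ to the same vector, so they have a common tangent plane $v^\perp$. This plane contains the four edges $\ell,\lb,\ell_2,\lb_1$. Define
\[
 \tau=P_2-P+\Pb_1-\Pb .
\]

\begin{theorem}\label{vertex}
At each vertex $v$ of a net, $G_1+G_2$ and $G+G_{12}$ are invertible, and there is a scalar $\cH$ such that $\tau=\cH\,vv^TG$ and
\begin{equation}\label{means}
\begin{aligned}
 4(G_1+G_2)^{-1}&=G^{-1}+G_{12}^{-1}+\cH\,vv^T,\\
 4(G+G_{12})^{-1}&=G_1^{-1}+G_2^{-1}-\cH\,vv^T .
\end{aligned}
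\end{equation}
Moreover, with $\mu=1-\lambda$ and $\bar\mu=1-\lambda^{-1}$,
\begin{equation}\label{curv}
 (1+\mu P)(1+\bar\mu\Pb_1)-(1+\bar\mu\Pb)(1+\mu P_2)=\tfrac12(\lambda-\lambda^{-1})\,\tau .
\end{equation}
\end{theorem}

\begin{proof}
The two expressions for $G^{-1}G_{12}$ give $(1+2P)(1+2\Pb_1)=(1+2\Pb)(1+2P_2)$. Therefore
\begin{equation}\label{half}
 \tfrac12\tau=(1+\Pb)P_2-P(1+\Pb_1)=(1+P)\Pb_1-\Pb(1+P_2).
\end{equation}
This implies \eqref{curv}, because $\mu\bar\mu=\mu+\bar\mu$.

As in \eqref{iso}, $1+\Pb_1$ is an isometry from $G_{12}$ to $G_1$, and it fixes $\lb_1$ pointwise. It thus maps the other generator $\ell_2$ of $G_{12}$ through $v$ to the other generator $\ell$ of $G_1$ through $v$. The first expression in \eqref{half} now gives $\tau\ell_2=0$. In the same way, the second gives $\tau\lb_1=0$. Hence $\tau$ annihilates $v^\perp$, and $\tau=zv^TG$ for some vector $z$. As $\tr\tau=0$, we have $\tau^2=0$.

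Next, \eqref{jump} and \eqref{iso} yield
\[
 (G^{-1}+G_{12}^{-1})(G_1+G_2)=4-2\tau,\qquad (G_1^{-1}+G_2^{-1})(G+G_{12})=4+2\tau .
\]
The right-hand sides are invertible, and hence so are all four factors. Since $(G_1+G_2)v=(G+G_{12})v=2Gv$, we obtain \eqref{means} with $zv^T$ in place of $\cH vv^T$. All other terms there are symmetric, so $z$ is a multiple of $v$.
\end{proof}

\subsection{Connection with the canonical frame}

We use the following results of \cite[Sections 3 and 4]{SS}. A net has a \emph{canonical frame} $F=(r,r^1,r^2,r^{12})^T$, consisting of lifts of the vertices of $\Box$, in which the Lie quadric is parametrised by $r^{12}+sr^1+tr^2+st\,r$. It obeys $F_1=L(1)F$ and $F_2=M(1)F$, where
\[
 L(\lambda)=\begin{pmatrix}0&1/\alpha&0&0\\-\alpha&f+\lambda g&0&\lambda b\\0&0&0&1/\alpha\\0&\lambda a&-\alpha&f-\lambda g\end{pmatrix}.
\]
The matrix $M(\lambda)$ is obtained by barring the coefficients, inverting $\lambda$, and interchanging the two middle rows and the two middle columns. Put $T=ab+g^2$ and $\bar T=\bar a\bar b+\bar g^2$. The net is called \emph{discrete projective minimal} if $T_2=T$, and this holds if and only if $L_2M=M_1L$ for all $\lambda$. It is then generic, of Godeaux-Rozet type or of Demoulin type according as both, one or neither of $T,\bar T$ are non-zero. A discrete projective minimal surface in the sense of \cite{MS,SS} is a discrete asymptotic net which has this property for some lattice of Lie quadrics.

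The following computation is algebraic, so it does not matter if the normalisation of $F$ requires complex scalars. Let $\Phi=F^T$. Define a form $G$ by prescribing the Gram matrix \eqref{gram} in the frame $F$, and an operator $P$ by
\[
 Pr^1=Pr^{12}=0,\qquad \alpha Pr=gr^1+br^{12},\qquad \alpha Pr^2=ar^1-gr^{12}.
\]
Then $G$ represents the Lie quadric, $P$ is $G$-symmetric, and
\[
 \Phi L(\lambda)^T=(1-\lambda P)\,\Phi L(0)^T .
\]
Since $L(0)$ preserves the Gram matrix \eqref{gram}, the case $\lambda=1$ gives $G_1=G(1+2P)$. The same holds in the second direction. Hence $G$ is a constant multiple of the Gauss map and $P$ is the operator of \eqref{jump}. It has rank two if and only if $T\neq0$. Furthermore,
\[
 \Phi L(\lambda)^T\Phi_1^{-1}=1+\mu P,\qquad \Phi M(\lambda)^T\Phi_2^{-1}=1+\bar\mu\Pb .
\]
Comparison with \eqref{curv} and \eqref{means} proves the next statement.

\begin{theorem}\label{equiv}
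A net is discrete projective minimal if and only if $\cH=0$ at every vertex, that is, if and only if its Gauss map satisfies \eqref{mean}. Its type is determined by the ranks of $P$ and $\Pb$ in the same way as for smooth surfaces.
\end{theorem}

\section{A variational principle}

\subsection{Discrete projective area and energy}

The four edges at a vertex $v$ are lines in the two-dimensional space $v^\perp/v$. Let $[\,\cdot,\cdot\,]$ be an area form on that space, evaluated on spanning vectors.

\begin{definition}
The \emph{discrete projective area} of a net is
\[
 \cA=-\sum_v\log|\chi|,\qquad \chi=\frac{[\lb,\ell]\,[\lb_1,\ell_2]}{[\lb_1,\ell]\,[\lb,\ell_2]} .
\]
The \emph{energy} of an arbitrary map $G$ from the quadrilaterals to $\cQ$ is
\[
 E=\frac12\sum_v\log\left|\frac{\det(G+G_{12})}{\det(G_1+G_2)}\right| ,
\]
provided that the determinants do not vanish.
\end{definition}

The area is projectively invariant and depends only on the vertices. A \emph{variation} will always be a smooth one-parameter family which changes only finitely many terms, so that the first variations $\dot\cA$ and $\dot E$ are finite sums.

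\begin{definition}
Colour the quadrilaterals of $\Z^2$ as a chequerboard. A \emph{quadric packing} assigns a non-degenerate ruled quadric to each black quadrilateral and a point to each vertex, such that the two quadrics at a vertex touch at the corresponding point.
\end{definition}

The vertices and the black Lie quadrics of a net form a quadric packing. The four generators of the two black quadrics through a vertex are then the four edges. In a nearby packing these generators no longer pass through the neighbouring vertices, but they still lie in one pencil and are labelled by continuity. Hence $\chi$ and $\cA$ remain defined.

To compare $\cA$ with $E$, consider forms $G',G''\in\cQ$ which touch at $v$, so that $G'(v,v)=0$ and $G''v=cG'v$. Let $\bar e,e$ be a basis of $v^\perp/v$ with
\[
 G'(e,e)=G''(\bar e,\bar e)=0,\qquad G'(\bar e,e)=1 .
\]
Complete $v,\bar e,e$ to a basis by a vector $z$ with $G'(v,z)=1$. A symmetric form which sends $v$ to $\gamma G'v$ and induces $h$ on $v^\perp/v$ has Gram determinant $-\gamma^2\det h$ in this basis. Applied to $G'$, this shows that the basis is unimodular. Applied to $G''$, it then gives $G''(\bar e,e)=\pm1/c$. If the sign is positive, the induced forms are
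\begin{equation}\label{hh}
 h'=\begin{pmatrix}2\beta&1\\1&0\end{pmatrix},\qquad h''=\frac1c\begin{pmatrix}0&1\\1&2\bar\beta\end{pmatrix}.
\end{equation}
The remaining two generators are spanned by $\bar e-\beta e$ and $e-\bar\beta\bar e$, and
\begin{equation}\label{det}
 \det\frac{G'+G''}{2}=k\,(k-\beta\bar\beta),\qquad k=1+\frac{(c-1)^2}{4c}.
\end{equation}

For a net we have $c=1$, and there are two cases. If $(G',G'')=(G_1,G_2)$, take $e\in\ell$ and $\bar e\in\lb$. Both forms agree with $G$ on $(\bar e,e)$, so the sign is positive, and $1-\beta\bar\beta=\chi$. If $(G',G'')=(G,G_{12})$, take $e\in\ell$ and $\bar e\in\lb_1$. Both forms agree with $G_1$ on $(\bar e,e)$, and $1-\beta\bar\beta=1/\chi$. In either case, the non-collinearity assumption means $\beta\bar\beta\neq0$, that is, $\chi\ne1$. We conclude that
\[
 \det\frac{G_1+G_2}{2}=\chi,\qquad \det\frac{G+G_{12}}{2}=\frac1\chi ,
\]
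so \emph{the area of a net equals the energy of its Gauss map}, term by term.

For later use, observe that $P$ and $\Pb$ annihilate $v$, take values in $v^\perp$, and induce nilpotent operators on $v^\perp/v$. Together with the first determinant above, this gives
\begin{equation}\label{st}
 \det(1+tP+s\Pb)=1-st\,\tr(P\Pb),\qquad \tr(P\Pb)=1-\chi .
\end{equation}

\subsection{The Euler-Lagrange equation}

\begin{theorem}\label{var}
For a net, the following statements are equivalent.
\begin{itemize}
\item[(i)] The net is discrete projective minimal.
\item[(ii)] Its area is critical under all variations through quadric packings.
\item[(iii)] Its Gauss map is critical for the energy under all variations in $\cQ$.
\end{itemize}
For any net and any variation through quadric packings,
\begin{equation}\label{first}
 \dot\cA=\sum_v\cH\;G(v,\dot v).
\end{equation}
\end{theorem}

\begin{proof}
Write $E=\frac12(E^\bullet+E^\circ)$, where
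\[
 E^\bullet=\sum_v\pm\log\Big|\det\frac{G'+G''}{2}\Big|
\]
and $G',G''$ are the two black forms at $v$. The sign is $+$ for the pair $(G,G_{12})$ and $-$ for the pair $(G_1,G_2)$. The sum $E^\circ$ is defined in the same way with the white forms.

The gradient of $E^\bullet$ with respect to one black form $G'$ is the sum of $\pm(G'+G'')^{-1}$ over the four corners of its quadrilateral, with alternating signs. Substitute \eqref{means}. The inverse of each white neighbour occurs at two consecutive corners and cancels. What remains is
\begin{equation}\label{dE}
 \dot E^\bullet=-\frac14\sum_{\Box\ \mathrm{black}}\ \sum_{v\in\Box}\cH\;\dot G_\Box(v,v),
\end{equation}
and similarly for $E^\circ$. In view of Theorem~\ref{equiv}, (i) implies (iii).

Along a variation through packings with parameter $t$, formula \eqref{det} persists by continuity, and $1-\beta\bar\beta=\chi^{\pm1}$ as before. Since $c=1+O(t)$, we have $k=1+O(t^2)$. Hence $\dot\cA=\dot E^\bullet$. Differentiation of $G_\Box(v,v)=0$ gives $\dot G_\Box(v,v)=-2G(v,\dot v)$, and every vertex lies on two black quadrilaterals. This proves \eqref{first}, so (i) implies (ii).

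For the converses, fix a vertex $v$ with black forms $G',G''$. Let $u$ be the vertex opposite to $v$ in the quadrilateral of $G'$, and put $\zeta'=G'u$. Regarded as a covector, $\zeta'$ vanishes on the three vertices other than $v$, while $\zeta'(v)\ne0$. The forms
\[
 G'(t)=G'+t\,\zeta'\zeta'^T
\]
lie in $\cQ$ because $G'(u,u)=0$. They have the same tangent planes as $G'$ at those three vertices. If only $G'$ is varied in this way, \eqref{dE} gives $\dot E=-\frac18\cH\,\zeta'(v)^2$. Thus (iii) implies (i).

Define $\zeta''$ and $G''(s)$ in the same manner. We seek $s$, $c$ and a point $w$ near $v$, normalised to lie in a fixed affine hyperplane through $v$ not containing $0$, such that
\[
 G''(s)w=c\,G'(t)w,\qquad G'(t)(w,w)=0 .
\]
These are five equations in five unknowns, solved at $t=0$ by $(s,c,w)=(0,1,v)$. The kernel of the linearisation in the unknowns is given by
\[
 (G''-G')\dot w+\dot s\,\zeta''(v)\,\zeta''-\dot c\,G'v=0,\qquad \dot w\in v^\perp .
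\]
Pairing with $v$ yields $\dot s=0$. Pairing with $v^\perp$ yields $(h''-h')\dot w=0$. By \eqref{hh}, $h''-h'$ is non-degenerate, so $\dot w$ is a multiple of $v$ and hence zero. Then $\dot c=0$.

The implicit function theorem therefore provides a variation through quadric packings in which $v$ is the only moving vertex, and $2G(v,\dot v)=-\zeta'(v)^2\neq0$. By \eqref{first}, (ii) implies (i).
\end{proof}

Formula \eqref{first} also applies when finitely many vertices are moved within the class of discrete asymptotic nets. Indeed, if one distant Lie quadric is kept fixed, the propagated lattice varies smoothly and is unchanged outside a large rectangle. Hence discrete projective minimal surfaces are critical under these variations as well. We do not claim the converse for this smaller class, which corresponds to smooth variations that preserve the asymptotic parametrisation.

\section{Discrete surfaces as weak solutions}

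We now regard nets as surfaces, following \cite{HR}.

\begin{definition}
Let a compact rectangle be divided into cells by lines $x=x_i$ and $y=y_j$. A continuous map $r$ of the rectangle into $\PP^3$ is a \emph{hyperbolic net} if
\begin{itemize}
\item[(i)] the points $r(x_i,y_j)$ are the vertices of a finite net;
\item[(ii)] each closed cell is smoothly immersed in the corresponding Lie quadric, with coordinate lines running along generators;
\item[(iii)] $\sigma=G(r_x,r_y)$ has the same sign on all cells.
\end{itemize}
\end{definition}

The last condition excludes cuspidal edges, so that the image is a $C^1$ surface. The Gauss map is now a piecewise constant function of $(x,y)$. The lines $\ell=\langle r,r_y\rangle$ and $\lb=\langle r,r_x\rangle$ are defined on each cell and include the edges of the net. The following notion allows second derivatives to develop jumps.

\begin{definition}
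Consider smooth surfaces or hyperbolic nets on a fixed rectangle, with lifts of unit length and suitable signs of $r$ and $G$. A sequence of these converges \emph{tamely} to a smooth surface or a hyperbolic net if $r$, $r_x$, $r_y$, $G$ and $1/\sigma$ are uniformly bounded and converge almost everywhere to the corresponding quantities of the limit.
\end{definition}

We rewrite the area density and the Euler-Lagrange expression in terms of these quantities alone. Locally, choose a constant covector $\pi$ and use the lift with $\pi(r)=1$. Let $\Pi$ and $\bar\Pi$ be the Euclidean orthogonal projections with kernels $\ell$ and $\lb$. On the interior of the rectangle, define the distributions
\[
 \mathsf a=\sigma\,G^{-1}(\pi,\pi)-\partial_x\partial_y\log|\sigma|,\qquad
 \mathsf t=\partial_y\mathsf P+\partial_x\bar{\mathsf P},
\]
where
\[
 2\mathsf P=\partial_x(G^{-1}\Pi G)-G^{-1}\Pi_xG,\qquad
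 2\bar{\mathsf P}=\partial_y(G^{-1}\bar\Pi G)-G^{-1}\bar\Pi_yG .
\]
For a hyperbolic net, $\Pi$ is continuous across the lines $x=x_i$, so $\Pi_x$ is a bounded function. The same applies to $\bar\Pi_y$.

\begin{theorem}\label{weak}
The distributions $\mathsf a$ and $\mathsf t$ are continuous under tame convergence. For a smooth surface they are $\mathsf a=pq$ and $\mathsf t=P_y+\Pb_x$. For a hyperbolic net, $\chi>0$ and
\[
 \mathsf a=-\sum_v\log\chi\;\delta_v,\qquad \mathsf t=\sum_v\cH\,vv^TG\;\delta_v,
\]
where $\delta_v$ is the unit mass at an interior vertex. In particular, a hyperbolic net is discrete projective minimal if and only if it solves the classical Euler-Lagrange equation $\mathsf t=0$ in the sense of distributions.
\end{theorem}

\begin{proof}
\emph{Continuity.} By \eqref{second}, which also holds on each cell, $r_{xy}$ modulo $\ell$ is determined by $r,r_x,r_y,G$. Hence $\Pi$ and $\Pi_x$ are continuous functions of these four quantities wherever $\sigma\neq0$, and so are $\bar\Pi$ and $\bar\Pi_y$. Tame convergence confines the arguments to a compact subset of that region. It also forces uniform convergence of $r$, so one covector $\pi$ serves locally for the tail of the sequence. Dominated convergence gives the first claim.

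\emph{Smooth surfaces.} The image of $\Pi$ is $G\ell$. Thus $G_xG^{-1}\Pi=0$ and $\Pi G_x=G_x$, which gives $\mathsf P=P$. Likewise $\bar{\mathsf P}=\Pb$. Let $\phi$ be the value of $\pi$ on the Wilczynski lift. Then $\sigma=-\phi^{-2}$ and, by \eqref{gram},
\[
 G^{-1}(\pi,\pi)=2\phi\big(\phi_{xy}-\tfrac12pq\,\phi\big)-2\phi_x\phi_y=\phi^2\big(2(\log|\phi|)_{xy}-pq\big).
\]
Hence $\mathsf a=pq$. This is a form of the theorema egregium of affine geometry.

\emph{Hyperbolic nets.} Inside the cells, $\mathsf P$, $\bar{\mathsf P}$ and $\mathsf a$ vanish by the smooth case. Along an edge $x=x_i$ we have $G_1^{-1}\Pi=G^{-1}\Pi$ and $\Pi(G_1-G)=G_1-G$. So $G^{-1}\Pi G$ jumps by $2P$, and $\mathsf P$ is the measure with constant density $P$ on each such edge. The same holds for $\bar{\mathsf P}$. Therefore $\mathsf t=\sum\tau\,\delta_v$, and Theorem~\ref{vertex} applies.

On a cell, $\ell$ has a basis $u(x),w(x)$ which does not depend on $y$. If $r=cu+dw$, then
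\[
 \sigma=(cd_y-dc_y)\,G(u_x,w).
\]
Choose the bases on two neighbouring cells to agree along their common edge $x=x_i$. The first factor is then the same on both sides, so the jump of $\log|\sigma|$ is constant along the edge. The same is true for the edges $y=y_j$. Thus $\mathsf a$ consists of point masses at the vertices, of size $-\log(\sigma\sigma_{12}/\sigma_1\sigma_2)$, where the four values of $\sigma$ are the limits from the four cells.

Normalise the area form on $v^\perp/v$ by $[\bar e,e]=G(\bar e,e)$ for $\bar e\in\lb$, $e\in\ell$. Then $[\,\cdot,e]=G(\cdot,e)=G_1(\cdot,e)$ on $v^\perp/v$, so the analogous normalisation holds for $G_1$. In the same way it holds for $G_2$ and $G_{12}$. Hence $\sigma=[r_x,r_y]$ at $v$ on all four cells, and $\sigma\sigma_{12}/\sigma_1\sigma_2=\chi$. This is positive because $\sigma$ has constant sign.
\end{proof}

\section{A common construction of smooth and discrete surfaces}

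Consider the Banach algebra of series $\sum_{j\in\Z}c_j\lambda^j$ with real $4\times4$ coefficients and $\sum|c_j|<\infty$. Let $\cL_+$ and $\cL_-$ be the groups of invertible elements of the subalgebras in which only powers $j\ge0$, respectively $j\le0$, occur. By the inverse function theorem, the set $\cL_-\cL_+$ is open, and the two factors depend analytically on their product once the constant ambiguity is fixed.

Fix $J\in\cQ$. Let $\Lambda_\pm\subset\cL_\pm$ be the subgroups defined by
\[
 \det X=1,\qquad X(\lambda)^TJX(-\lambda)=J .
\]
We call $(X,Y)\in\Lambda_+\times\Lambda_-$ \emph{regular} if $X^{-1}Y\in\cL_-\cL_+$. This is an open condition. For a regular pair there is a unique loop
\[
 \Psi=X\Psi_-=Y\Psi_+,\qquad \Psi_\pm\in\cL_\pm,\qquad \Psi(1)=1 .
\]
Put $K=\Psi_-(\infty)$ and $\bar K=\Psi_+(0)$. The two factorisations show that $\det\Psi$ and $\Psi(\lambda)^TJ\Psi(-\lambda)$ contain neither positive nor negative powers of $\lambda$. Hence $\det K=\det\bar K=1$ and
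\[
 G:=J\Psi(-1)=K^TJK=\bar K^TJ\bar K\in\cQ .
\]

Let $m$ and $\bar m$ be generators of $J$ from opposite families. Since $K\bar K^{-1}\in SO(J)$, the generators $\ell=K^{-1}m$ and $\lb=\bar K^{-1}\bar m$ of $G$ also belong to opposite families. They meet in a point
\begin{equation}\label{point}
 r=\ell\cap\lb .
\end{equation}
This point is an analytic function of $K,\bar K,m,\bar m$. For fixed $(X,Y)$, the map $(m,\bar m)\mapsto r$ is the parametrisation of the quadric $G$ by its generators.

If $\xi$ is $J$-symmetric and $\xi m=0$, then $1-\lambda\xi=\exp(-\lambda\xi)$ belongs to $\Lambda_+$. Both approximation theorems rest on the fact that such a factor does not move the point.

\begin{theorem}\label{factor}
Let $\tilde X=X(1-\lambda\xi)$ with $\xi$ as above, and let $(X,Y)$ and $(\tilde X,Y)$ be regular. Then, with $P=K^{-1}\xi\tilde K$,
\[
 \tilde\Psi=\Psi\big(1+(1-\lambda)P\big),\quad \tilde G=G(1+2P),\quad \tilde\ell=\ell,\quad P\ell=0,\quad \tilde r=r .
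\]
In particular, the tangent plane $Gr$ is unchanged. The symmetric statement holds for $\tilde Y=Y(1-\lambda^{-1}\bar\xi)$ with $\bar\xi\bar m=0$.
\end{theorem}

\begin{proof}
The loop
\[
 \Psi^{-1}\tilde\Psi=\Psi_+^{-1}\tilde\Psi_+=\Psi_-^{-1}(1-\lambda\xi)\tilde\Psi_-
\]
contains only the powers $\lambda^0$ and $\lambda^1$. The coefficient of $\lambda$ is $-P$, and the value at $\lambda=1$ is $1$. This gives the formulae for $\tilde\Psi$ and $\tilde G$.

By definition, $P\tilde\ell=0$. Apply $\Psi_-(1+(1-\lambda)P)=(1-\lambda\xi)\tilde\Psi_-$ to $u\in\tilde\ell$. Since the image of $\xi$ lies in $m$, we get $\Psi_-u\equiv\tilde\Psi_-u$ modulo $m$. At $\lambda=\infty$ this gives $Ku\in m$, so $\tilde\ell=\ell$.

Finally, evaluation at $\lambda=0$ shows that $\bar K$ is replaced by $\bar K(1+P)$. Hence $\tilde r=(1+P)\tilde r$ lies on $\lb$ as well as on $\ell$.
\end{proof}

Now let $X,m$ depend on $x$, and $Y,\bar m$ on $y$. Assume that all pairs $(X(x),Y(y))$ are regular, and that $m,\bar m$ are continuous and piecewise smooth with non-vanishing derivatives. All operators $\xi,\bar\xi$ below are $J$-symmetric and annihilate $m(x)$, respectively $\bar m(y)$, at the point where they are used.

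\begin{theorem}\label{dal}
(i) If all data are smooth and $X_x=-\lambda X\xi(x)$, $Y_y=-\lambda^{-1}Y\bar\xi(y)$, then \eqref{point} is a smooth projective minimal surface with Gauss map $G$.

(ii) Suppose that $X,Y$ are piecewise constant, with jumps $X\mapsto X(1-\lambda\xi)$ at points $x_i$ and $Y\mapsto Y(1-\lambda^{-1}\bar\xi)$ at points $y_j$. Then \eqref{point} is continuous and consists of quadric patches. If $\sigma$ has constant sign and the vertices satisfy the non-planarity and non-collinearity assumptions, it is a discrete projective minimal hyperbolic net with Gauss map $G$.

In both cases, $r_x$ and $r_y$ may be computed with $X$ and $Y$ frozen. Thus $r,r_x,r_y,G$ and $1/\sigma$ are given by the same locally Lipschitz functions of $(X,m,m_x,Y,\bar m,\bar m_y)$.
\end{theorem}

\begin{proof}
(i) We have $X(x+t)=X(x)(1-\lambda t\xi(x))+O(t^2)$. By Theorem~\ref{factor}, the variation of $X$ does not contribute to $r_x$, and
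\[
 \Psi_x=(1-\lambda)\Psi P,\qquad G_x=2GP,\qquad P=K^{-1}\xi K .
\]
The same holds in the $y$-direction. Hence $r$ is an immersion with $\langle r,r_x\rangle=\lb$ and $\langle r,r_y\rangle=\ell$, and $G_x\ell=G_y\lb=0$. By Theorem~\ref{classical}(ii) it is a smooth surface with Gauss map $G$. It is projective minimal because $\Psi$ solves \eqref{lax}.

(ii) On each cell, $r$ parametrises a fixed quadric by generators. Theorem~\ref{factor} gives continuity across the edges, together with \eqref{jump}. The four edges at a vertex thus lie in the common tangent plane of the four quadrics, and these quadrics form a lattice of Lie quadrics. Since $\Psi_1=\Psi(1+\mu P)$ and $\Psi_2=\Psi(1+\bar\mu\Pb)$, the left-hand side of \eqref{curv} vanishes. Theorem~\ref{equiv} completes the proof.
\end{proof}

\section{Approximation theorems}

\subsection{Discrete surfaces as limits of smooth surfaces}

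\begin{theorem}\label{smoothing}
A hyperbolic net is discrete projective minimal if and only if, for every interior vertex, its restriction to the four cells around that vertex is a tame limit of smooth projective minimal surfaces. These surfaces may be chosen real analytic and not ruled. Their area densities $pq$ converge to $-\log\chi\;\delta_v$.
\end{theorem}

\begin{proof}
Sufficiency and the statement about areas follow from Theorem~\ref{weak}. For necessity, let the four cells fill $[x_-,x_+]\times[y_-,y_+]$, with the vertex at the origin and forms $G,G_1,G_2,G_{12}$. Take $J=G$ and let $P,\Pb$ be as in \eqref{jump}.

\emph{Data for the net.} Put
\[
 (X,m)=\begin{cases}\big(1,\ \ell(x,y_-)\big),&x<0,\\ \big(1-\lambda P,\ (1+P)\ell(x,y_-)\big),&x>0,\end{cases}
\]
and define $(Y,\bar m)$ symmetrically. By \eqref{iso}, $1+P$ maps the quadric $G_1$ onto $G$, fixes the common edge pointwise and preserves $\sigma$. Hence $m$ is a continuous curve of generators of $J$. Since $\sigma$ has constant sign, its one-sided derivatives at $0$ point in the same direction. The same is true of $\bar m$.

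As $\tau=0$, \eqref{curv} shows that these pairs are regular, with
\[
 \Psi=1,\quad 1+\mu P,\quad 1+\bar\mu\Pb,\quad (1+\mu P)(1+\bar\mu\Pb_1)
\]
on the four cells. The construction therefore reproduces the four quadrics. It also reproduces $r$ along $y=y_-$ and along $x=x_-$. A continuous parametrisation by generators is determined by these two boundary curves, so \eqref{point} is the given hyperbolic net.

\emph{Opening the jumps.} We claim that $(1-\lambda tP,\,1-\lambda^{-1}s\Pb)$ is regular for all $s,t\in[0,1]$. Put $A=tP$, $B=s\Pb$ and $Z=1+A+B$. By \eqref{st}, $\det Z=1-st(1-\chi)$, which is positive since $\chi>0$. Set
\[
 A'=Z^{-1}A(1+B),\qquad B'=Z^{-1}B(1+A).
\]
From $A^2=B^2=0$ we get $A'+B'=A+B$. Consequently
\[
 A(1+B')=A(1+B)-AA'=(1+B)A',
\]
and likewise $B(1+A')=(1+A)B'$. These relations say that
\[
 (1+\mu A)(1+\bar\mu B')=(1+\bar\mu B)(1+\mu A').
\]
Taking determinants, we see that $\det(1+\bar\mu B')=\det(1+\mu A')$ is a polynomial both in $\lambda^{-1}$ and in $\lambda$. It is therefore equal to $1$. Hence $1+\bar\mu B'\in\cL_-$ and $1+\mu A'\in\cL_+$. Since $1+\mu A=(1-\lambda A)(1+A)$, and similarly for $B$, the claim follows.

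\emph{Smoothing.} Let $\varphi^k$ be Gaussian probability densities concentrating at $0$. Extend an angle coordinate of $m$ linearly beyond $[x_-,x_+]$ and convolve it with $\varphi^k$. The resulting analytic curves $m^k$ converge uniformly to $m$. Their derivatives are bounded, bounded away from zero, and converge almost everywhere. Let $\Pi^k(x)$ be the orthogonal projection with kernel $m^k(x)$ and put
\[
 \xi^k=\varphi^k\,J^{-1}\Pi^kJP\,\Pi^k .
\]
This operator is $J$-symmetric and annihilates $m^k$. Since $Pm(0)=0$, we have $\int_{x_-}^{x_+}|\xi^k-\varphi^kP|\,dx\to0$. By Gronwall's inequality, the solution of $X^k_x=-\lambda X^k\xi^k$ with $X^k(x_-)=1$ satisfies
\[
 X^k(x)-\big(1-\lambda\,t^k(x)P\big)\to0,\qquad t^k(x)=\int_{x_-}^x\varphi^k\in[0,1],
\]
uniformly in $x$. Construct $\bar m^k$ and $Y^k$ in the same way.

For large $k$, all pairs $(X^k(x),Y^k(y))$ lie in an arbitrarily small neighbourhood of the compact set of regular pairs found above. Theorem~\ref{dal} then yields analytic projective minimal surfaces for which $r,r_x,r_y,G,1/\sigma$ are uniformly bounded. The data converge almost everywhere to those of the net, so the convergence is tame. Finally, $\chi\neq1$, so $pq$ cannot vanish identically for large $k$.
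\end{proof}

The theorem is local. We make no assertion about smoothing all vertices of a large net at once.

\subsection{Smooth surfaces as limits of discrete surfaces}

In the opposite direction, no restriction on the size of the rectangle is needed. After rescaling the coordinates, we may take it to be the unit square.

\begin{theorem}\label{approx}
A smooth surface $r$ on $[0,1]^2$ with $pq\neq0$ is projective minimal if and only if it is a tame limit of discrete projective minimal hyperbolic nets. In that case, for all sufficiently small $\epsilon=1/N$, there is such a net $r^\epsilon$, with interior vertices at $x_i=(i-\frac12)\epsilon$, $y_j=(j-\frac12)\epsilon$ for $1\le i,j\le N$, which has the following properties.
\begin{itemize}
\item[(i)] The points and tangent planes of $r^\epsilon$ differ from those of $r$ by $O(\epsilon^2)$, uniformly on $[0,1]^2$.
\item[(ii)] The Gauss maps differ by $O(\epsilon)$ everywhere and by $O(\epsilon^2)$ at the points $(i\epsilon,j\epsilon)$.
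\item[(iii)] The difference quotients of the interior vertices, of every order, converge uniformly to the corresponding derivatives of $r$.
\item[(iv)] The discrete area is $\iint pq\,dxdy+O(\epsilon)$.
\item[(v)] If $r$ is generic, of Godeaux-Rozet type or of Demoulin type, then so is $r^\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency again follows from Theorem~\ref{weak}. Let $r$ be projective minimal.

\emph{Data for the surface.} Put $J=G(0,0)$ and solve \eqref{lax} with $\Psi(0,0)=1$. Then $\Psi|_{\lambda=1}=1$ and $J\Psi|_{\lambda=-1}=G$. Along $y=0$, let $S=\Psi|_{\lambda=0}$, so that $S_x=SP$ and $S^TJS=G$. Define on this line
\[
 X=\Psi S^{-1},\qquad \xi=SPS^{-1},\qquad m=S\ell .
\]
Then $\xi$ is $J$-symmetric, $\xi m=0$ and $X_x=-\lambda X\xi$. The curve $m$ is immersed because $(Sr)_x=Sr_x\notin m$.

The loop $X(x)^{-1}\Psi(x,y)$ solves the second equation of \eqref{lax} with initial value $S$. It therefore lies in $\cL_-$, and its value $K$ at $\lambda=\infty$ obeys $K_y=K\Pb$. By \eqref{nabla}, $\nabla$ preserves $\ell$. Hence $K\ell$ does not depend on $y$, and $\ell=K^{-1}m$ everywhere. Define $Y,\bar\xi,\bar m$ symmetrically. All pairs $(X(x),Y(y))$ are then regular, and \eqref{point} reproduces $r$.

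\emph{Discretisation.} Keep $m$ and $\bar m$, and replace $X$ by
\[
 X^\epsilon(x)=\prod_{x_i<x}\big(1-\lambda\epsilon\,\xi(x_i)\big),
\]
with the factors ordered from left to right. Define $Y^\epsilon$ likewise. Each factor equals $\exp(-\lambda\epsilon\xi(x_i))$, which differs from $X((i-1)\epsilon)^{-1}X(i\epsilon)$ by $O(\epsilon^3)$. Hence $X^\epsilon(i\epsilon)=X(i\epsilon)+O(\epsilon^2)$. For $|x-i\epsilon|<\epsilon/2$ and $\theta=i\epsilon-x$, it follows that
\begin{equation}\label{err}
 X^\epsilon(x)=X(x)\big(1-\lambda\theta\,\xi(x)\big)+O(\epsilon^2),
\end{equation}
and similarly for $Y^\epsilon$. By compactness, all pairs $(X^\epsilon(x),Y^\epsilon(y))$ are regular for small $\epsilon$, and the Lipschitz constants in Theorem~\ref{dal} may be taken uniform.

Let $r^\epsilon$ be the resulting map. Its quantities $r,r_x,r_y,G,1/\sigma$ differ from those of $r$ by $O(\epsilon)$, so $\sigma^\epsilon$ has constant sign. Opposite sides of a cell lie on distinct generators, so the quadrilaterals are non-planar. By Theorem~\ref{factor}, the operator $P^\epsilon$ on an edge $x=x_i$ has the same rank as $\xi(x_i)$, and hence as $P=K^{-1}\xi K$ along that line. Moreover, $P^\epsilon=\epsilon P+O(\epsilon^2)$. The same holds for $\Pb^\epsilon$. By \eqref{st} and Theorem~\ref{classical},
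\[
 1-\chi=\tr(P^\epsilon\Pb^\epsilon)=\epsilon^2pq+O(\epsilon^3).
\]
In particular $\chi\neq1$, which is the non-collinearity assumption. Theorem~\ref{dal}(ii) now shows that $r^\epsilon$ is a discrete projective minimal hyperbolic net. We have also obtained tame convergence, together with (ii), (iv) and (v).

For (i), apply Theorem~\ref{factor} to the factor $1-\lambda\theta\xi(x)$ in \eqref{err} and to its counterpart for $Y^\epsilon$. These factors change neither the point nor the tangent plane, so only the remainder $O(\epsilon^2)$ contributes.

For (iii), let $X^\epsilon[i]=X^\epsilon(i\epsilon)$. Then
\[
 \epsilon^{-1}\big(X^\epsilon[i]-X^\epsilon[i-1]\big)=-\lambda X^\epsilon[i-1]\,\xi(x_i).
\]
By induction and the discrete Leibniz rule, the difference quotients of $X^\epsilon[i]$ of every order converge uniformly to the derivatives of $X$. The same holds for $Y^\epsilon[j]$. This mode of convergence is preserved under composition with smooth maps, and the vertex $r^\epsilon(x_i,y_j)$ is a fixed smooth function of $X^\epsilon[i]$, $m(x_i)$, $Y^\epsilon[j]$ and $\bar m(y_j)$.
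\end{proof}

\end{document}
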